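\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sq}{\mathcal{SS}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title{Counting long shuffle squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sq_k(n)$ be the set of \emph{shuffle squares} of length $2n$ over $k$ letters, that is, words which split into two identical subsequences. He, Huang, Nam, and Thaper estimated $|\Sq_k(n)|$ for fixed $n$ and large $k$. We prove that, uniformly over all $n,k\ge2$,
\[
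|\Sq_k(n)|=\frac{1}{n+1}\binom{2n}{n}k^n\exp\left(-\frac{n-1}{2k}-\Theta\left(\frac{n}{k^2}\right)\right).
\]
This confirms the conjecture of He and Post that the growth rate in $n$ is $4k-2-o(1)$. For two letters, He and Post showed that asymptotically half of all words of even length are shuffle squares, and asked whether the error is polynomially or exponentially small. We show that it is neither: $|\Sq_2(n)|=\big(\frac12-e^{-\Theta(n^{3/5})}\big)4^n$.
\end{abstract}

\maketitle

\section{Introduction}

A word over the alphabet $[k]=\{0,\dots,k-1\}$ is a \emph{shuffle square} if its positions can be divided into two sets that spell the same word. We write $\Sq_k(n)$ for the set of shuffle squares in $[k]^{2n}$. Every shuffle square is \emph{even}, meaning that each letter occurs an even number of times.

Henshall, Rampersad, and Shallit \cite{HRS} introduced these words and raised the problem of counting them. Recognizing them is NP-complete \cite{BS}, even over two letters \cite{BV}. They are also the extremal case of the problem of twins in words, studied by Axenovich, Person, and Puzynina \cite{APP} and by Bukh and Zhou \cite{BZ}.

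Let $C_n=\frac1{n+1}\binom{2n}{n}$. The main theorem of He, Huang, Nam, and Thaper \cite{HHNT}, which had been conjectured in \cite{HRS}, states that
\begin{equation}\label{eq:HHNT}
|\Sq_k(n)|=C_nk^n-\binom{2n-1}{n+1}k^{n-1}+O_n(k^{n-2}).
\end{equation}
The implicit constant depends on $n$, so \eqref{eq:HHNT} gives no information about long words over a given alphabet. That regime was taken up by He and Post \cite{HP}. Concatenations of shuffle squares are shuffle squares, so the limit $\lambda_k=\lim_{n\to\infty}|\Sq_k(n)|^{1/n}$ exists. Section 5 of \cite{HP} contains the upper bound $\lambda_k\le(\sqrt k+\sqrt{k-1})^2$ (compare \cite{BZ}), a lower bound from a boosted greedy algorithm, and the conjecture that $\lambda_k=4k-2-o(1)$ as $k\to\infty$.

Our first result extends \eqref{eq:HHNT} to all $n$ and $k$.

\begin{theorem}\label{thm:large}
There is an absolute constant $A$ such that for all $k\ge2$ and $n\ge1$,
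\[
C_nk^n\exp\left(-\frac{n-1}{2k}-\frac{An}{k^2}\right)\le|\Sq_k(n)|\le C_nk^n\left(1-\frac1{2k}\right)^{n-1}.
\]
\end{theorem}

Since $\binom{2n-1}{n+1}=\frac{n-1}{2}C_n$, fixing $n$ recovers \eqref{eq:HHNT}. The two bounds agree asymptotically whenever $n=o(k^2)$. The upper bound is at most $C_nk^n\exp(-\frac{n-1}{2k}-\frac{n-1}{8k^2})$, so the order $n/k^2$ of the error in the exponent is optimal. Fixing $k$ instead proves the conjecture of He and Post, with the correct order of the error.

\begin{corollary}\label{cor:rate}
We have $\lambda_k=4k-2-\Theta(1/k)$.
\end{corollary}

The main content of Theorem \ref{thm:large} is the lower bound. To prove it, we show that two decompositions of the same word differ in connected clusters, and that every cluster other than the exchange of two adjacent equal letters has probability of order at most $k^{-2}$.

The binary alphabet behaves differently. It was shown in \cite{HHNT} that $|\Sq_2(n)|\ge\binom{2n}{n}$, and conjectured there that almost all of the $\frac12\cdot4^n$ even words of length $2n$ are shuffle squares. He and Post \cite{HP} proved this in the form $|\Sq_2(n)|=(\frac12-o(n^{-1/15}))4^n$, and asked whether the true error term is polynomial or exponential. Our second result determines it up to a constant factor in the exponent.

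\begin{theorem}\label{thm:binary}
There are constants $c,C>0$ such that for all $n\ge2$,
\[
e^{-Cn^{3/5}}\le\frac12-\frac{|\Sq_2(n)|}{4^n}\le e^{-cn^{3/5}}.
\]
\end{theorem}

The exponent comes from an approximate conservation law. A prefix of length about $h$ can force one of the two subsequences to lead the other by $h$ zeros. If the numbers of zeros and ones in the rest of the word stay within $D$ of each other, this imbalance persists for about $h^2/D$ letters. The two events have probability $\exp(-O(h+n/D^2))$, and the best choice with $h^2/D\approx n$ is $h\approx n^{3/5}$ and $D\approx n^{1/5}$. Most of the proof goes into showing that no obstruction is substantially more likely. From \cite{HP} we borrow the ideas of tracking buffers with only one letter and of reading the word from both ends, but we do not use their theorem.

We do not determine $\lambda_k$ exactly for any $k\ge3$. In particular, we leave open whether $\lambda_3<9$.

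Section \ref{sec:prelim} collects definitions and two facts about random Dyck paths. Theorem \ref{thm:large} and Corollary \ref{cor:rate} are proved in Section \ref{sec:large}, and Theorem \ref{thm:binary} in Section \ref{sec:binary}. Constants implicit in $O$, $\Omega$, and $\Theta$ are absolute unless a subscript indicates otherwise.

\section{Preliminaries}\label{sec:prelim}

We use two standard descriptions of shuffle squares, one by queues \cite{BS,HP} and one by Dyck paths \cite{BZ,HHNT}.

\begin{definition}[Readings]
A \emph{reading} of a word scans it from left to right while maintaining a word called the \emph{buffer}. Each scanned letter is either \emph{pushed}, which appends it to the buffer, or \emph{popped}, which deletes the first letter of the buffer. A letter may be popped only if it equals the first letter of the buffer.
\end{definition}

\begin{definition}[Representations]
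A \emph{Dyck path} of semilength $n$ is a sequence $p$ of $n$ up-steps and $n$ down-steps whose positions $i_1<\dots<i_n$ and $j_1<\dots<j_n$ satisfy $i_r<j_r$ for all $r$. For $w\in[k]^n$, let $s(p,w)$ be the word with the letter $w_r$ in positions $i_r$ and $j_r$. We call $(p,w)$ a \emph{representation} of this word, and $r$ the \emph{index} of the positions $i_r$ and $j_r$.
\end{definition}

There are $C_n$ Dyck paths of semilength $n$. The perfect matching $m(p)$ with edges $i_rj_r$ is \emph{non-nesting}: it has no two edges $xy$ and $x'y'$ with $x<x'<y'<y$.

\begin{lemma}\label{lem:basic}
The following are equivalent: $s$ is a shuffle square; $s$ has a representation; some reading of $s$ begins and ends with the empty buffer.
\end{lemma}

\begin{proof}
Given two identical subsequences that partition $s$, let $i_r$ be the smaller and $j_r$ the larger of their $r$-th positions. This gives a representation. Given a representation, push at the up-steps and pop at the down-steps. Finally, in a reading from the empty buffer to the empty buffer, the pushed and the popped letters spell the same word.
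\end{proof}

A \emph{valley} of $p$ is a down-step followed immediately by an up-step, and $v(p)$ is the number of valleys. A \emph{run} is a maximal interval of equal steps.

\begin{lemma}\label{lem:dyck}
Let $p$ be a uniformly random Dyck path of semilength $n$.
\begin{enumerate}
\item[(a)] We have $\EE v(p)=\frac{n-1}2$. For $0\le x\le 1$, both $\big(\frac{1+x}{2}\big)^{n-1}$ and $(1+\sqrt x)^{2n}/C_n$ are upper bounds for $\EE x^{v(p)}$.
\item[(b)] For each $d\ge1$, the sum of the $d$-th powers of the run lengths of $p$ has expectation $O_d(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Narayana polynomial
\[
\sum_px^{v(p)}=\sum_{t=0}^{n-1}\frac1n\binom nt\binom n{t+1}x^t
\]
has symmetric coefficients and only negative real zeros; see \cite{Pet}. Symmetry gives the mean. Factoring gives $\EE x^{v(p)}=\prod_{t=1}^{n-1}(1-\theta_t+\theta_tx)$ with $\theta_t\in(0,1)$ and $\sum\theta_t=\frac{n-1}2$, so the first bound follows from the AM--GM inequality. The second holds because the coefficient of $x^t$ is at most $\binom nt^2$.

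(b) Append a down-step to $p$ and apply a uniformly random cyclic shift. By the cycle lemma, the result is a uniformly random arrangement of $n$ up-steps and $n+1$ down-steps. A given cyclic interval of length $L$ is constant with probability at most $2(2/3)^L$. Hence $p$ has on average at most $2(2n+1)(2/3)^L$ runs of length $L$. Multiply by $L^d$ and sum.
\end{proof}

\section{Shuffle Squares Over Large Alphabets}\label{sec:large}

In this section we prove Theorem \ref{thm:large}. Call $(p,w)$ \emph{reduced} if $s(p,w)$ has different letters in the two positions of every valley of $p$. Normalizing in this way is the idea behind the known upper bounds \cite{BZ,HP}. We will show that it removes almost all of the overcounting.

\begin{lemma}\label{lem:reduced}
Every shuffle square has a reduced representation. For each $p$, exactly $k^n(1-1/k)^{v(p)}$ words $w$ make $(p,w)$ reduced. If $w$ is uniform among these words, then given $w_1,\dots,w_{r-1}$, the letter $w_r$ takes each value with probability at most $1/(k-1)$.
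\end{lemma}

\begin{proof}
If a valley carries two equal letters, then exchanging its steps gives a representation of the same word with an earlier up-step. So a representation minimizing $\sum i_r$ is reduced. A valley at $j_{r'}$ and $i_r=j_{r'}+1$ imposes the condition $w_r\ne w_{r'}$, where $r'<r$. Each $r$ arises from at most one valley. Choosing the letters of $w$ in order, we therefore have $k-1$ choices at $v(p)$ specified indices and $k$ choices at the others.
\end{proof}

Lemmas \ref{lem:dyck}(a) and \ref{lem:reduced} give
\begin{equation}\label{eq:upper}
|\Sq_k(n)|\le C_nk^n\,\EE(1-1/k)^{v(p)}\le C_nk^n\left(1-\frac1{2k}\right)^{n-1},
\end{equation}
which is the upper bound in Theorem \ref{thm:large}.

For the lower bound, fix $p$ and set $i_0=j_0=0$ and $i_{n+1}=j_{n+1}=2n+1$. For $0\le\rho\le n$, the \emph{cell} $F_\rho$ is the set of indices of those positions in $\{1,\dots,2n\}$ that lie in $[i_\rho,i_{\rho+1}]\cup[j_\rho,j_{\rho+1}]$. Let $\Gamma=\Gamma(p)$ be the graph on $\{1,\dots,n\}$ in which two indices are adjacent if they share a cell.

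Each index $r$ lies in $F_{r-1}$, in $F_r$, and in at most two other cells. Apart from $\rho$ and $\rho+1$, the cell $F_\rho$ consists of the indices of at most two runs, and each run is used for one value of $\rho$. Lemma \ref{lem:dyck}(b) thus shows that for a uniformly random $p$,
\begin{equation}\label{eq:degrees}
\EE\sum_{r=1}^n\deg_\Gamma(r)^{25}\le4^{24}\,\EE\sum_{\rho=0}^n|F_\rho|^{26}=O(n).
\end{equation}

For a set $K$ of indices, put $P(K)=\{i_r,j_r:r\in K\}$. Part (b) of the next lemma adapts the four-cycle argument in \cite[Section 3]{HHNT}.

\begin{lemma}\label{lem:local}
Let $q$ be a Dyck path of semilength $n$, let $R=\{r:i_rj_r\notin m(q)\}$, and let $K$ be a component of the induced graph $\Gamma[R]$.
\begin{enumerate}
\item[(a)] The set $P(K)$ is a union of edges of $m(q)$. In particular, $|K|\ge2$.
\item[(b)] If some word has both a reduced representation with path $p$ and one with path $q$, then $|K|\ge3$.
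\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $xy$, with $x<y$, be an edge of $m(q)$ that is not in $m(p)$. The indices of $x$ and $y$ lie in $R$, and we must show that they lie in the same component. Choose consecutive elements $\rho<\rho'$ of $\{0,\dots,n+1\}\setminus R$ with $i_\rho<x<i_{\rho'}$. Since $m(q)$ is non-nesting, $j_\rho<y<j_{\rho'}$. Both indices therefore lie in the union of the cliques $R\cap F_t$ with $\rho\le t<\rho'$. This union is connected, because $t\in R\cap F_{t-1}\cap F_t$ for $\rho<t<\rho'$.

(b) Suppose that $|K|=2$, and write $P(K)=\{a<b<c<d\}$. The matchings $m(p)$ and $m(q)$ restrict to distinct non-nesting matchings of $P(K)$, so the restrictions are $\{ab,cd\}$ and $\{ac,bd\}$ in some order.

We claim that $c=b+1$. Otherwise, let $x=b+1\notin P(K)$. Consecutive positions have indices in a common cell, so the index of $x$ is not in $R$. Thus $x$ lies on an edge $xy$ common to both matchings. This edge nests with $ab$ if $y<a$, with $ac$ if $a<y<c$, with $bd$ if $c<y<d$, and with $cd$ if $y>d$. Each case is impossible, proving the claim.

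Hence $b,c$ is a valley of the path whose matching contains $ab$ and $cd$. A word represented by both paths is constant on $P(K)$, so one of the two representations is not reduced.
\end{proof}

Let $N(s)$ be the number of reduced representations of $s$. We bound its mean by a sum over clusters, in the manner of polymer models in statistical mechanics.

\begin{lemma}\label{lem:multiplicity}
Let $k$ be larger than a suitable absolute constant. For every $p$, if $w$ is uniform subject to $(p,w)$ being reduced, then
\[
\log\EE_wN(s(p,w))=O\bigg(\frac1{k^2}\Big(n+\sum_r\deg_\Gamma(r)^{25}\Big)\bigg).
\]
\end{lemma}

\begin{proof}
A representation of a given word is determined by its path $q$. Define $R$ as in Lemma \ref{lem:local}. We need only consider those $q$ for which every component of $\Gamma[R]$ has at least three vertices. Since $q$ agrees with $p$ outside $P(R)$, at most $4^{|R|}$ paths give the same $R$.

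For each component $K$, the two matchings form alternating cycles on $P(K)$, and each cycle contains at least two edges of $m(p)$. If $q$ represents $s(p,w)$, then the word is constant on each cycle. At least $\lceil|K|/2\rceil$ indices $r\in K$ are not the smallest on their cycle, and each such $w_r$ must equal a specified earlier letter of $w$. Lemma \ref{lem:reduced} now gives
\begin{equation}\label{eq:polymer}
\EE_wN(s(p,w))\le\sum_R\prod_K\omega(|K|),\qquad\omega(h)=4^h(k-1)^{-\lceil h/2\rceil}.
\end{equation}
Here $R$ ranges over the sets, including the empty set, for which all components $K$ of $\Gamma[R]$ have size at least three.

Let $z=4/\sqrt{k-1}$, so that $\omega(h)\le z^h$, and assume that $k^{1/6}z\le1/2$. Let $H$ be the set of vertices of degree greater than $k^{1/12}$. A set $R$ is determined by $R\cap H$ and the components of $\Gamma[R\setminus H]$. Each of these components either contains a neighbor of $H$ or is itself a component of $\Gamma[R]$. So the right side of \eqref{eq:polymer} is at most $2^{|H|}e^{\Sigma_1+\Sigma_2}$, where
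\[
\Sigma_1=\sum_{K\text{ contains a neighbor of }H}z^{|K|},\qquad\Sigma_2=\sum_{|K|\ge3}\omega(|K|),
\]
and both sums are over connected sets $K$ disjoint from $H$.

A given vertex lies in at most $D^{2h-2}$ connected sets of size $h$ whose vertices all have degree at most $D$, since each such set is traced out by a walk around a spanning tree. Consequently,
\[
|H|+\Sigma_1\le|H|+\sum_{r\in H}\deg(r)\sum_{h\ge1}(k^{1/6}z)^h\le2\sum_{r\in H}\deg(r)\le\frac2{k^2}\sum_r\deg(r)^{25}.
\]
The sets of size at least five contribute to $\Sigma_2$ at most
\[
n\Big(k^{5/6}\omega(5)+\sum_{h\ge6}(k^{1/6}z)^h\Big)=O(n/k^2).
\]
Finally, by starting the walk at a vertex of largest degree in the set, we see that there are at most $2\sum_r\deg(r)^6$ connected sets of size three or four. Each has weight $O(k^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Only the lower bound remains. For bounded $k$ it follows from $|\Sq_k(n)|\ge k^n$ and $C_n\le4^n$ by taking $A$ large. For large $k$, Lemma \ref{lem:reduced} and two applications of Jensen's inequality give
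\begin{align*}
|\Sq_k(n)|=\sum_{(p,w)\text{ reduced}}\frac1{N(s(p,w))}
&\ge k^n\sum_p\frac{(1-1/k)^{v(p)}}{\EE_wN(s(p,w))}\\
&\ge C_nk^n\exp\Big(\log(1-1/k)\,\EE_pv(p)-\EE_p\log\EE_wN(s(p,w))\Big).
\end{align*}
By Lemma \ref{lem:dyck}(a), Lemma \ref{lem:multiplicity}, and \eqref{eq:degrees}, the exponent is $-\frac{n-1}{2k}-O(n/k^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Theorem \ref{thm:large} gives $\lambda_k\ge4k\exp(-\frac1{2k}-\frac A{k^2})\ge4k-2-4A/k$. The first inequality in \eqref{eq:upper} and the last bound in Lemma \ref{lem:dyck}(a) recover the known estimate $\lambda_k\le(\sqrt k+\sqrt{k-1})^2$, and this is at most $4k-2-\frac1{4k}$.
\end{proof}

\section{Binary Shuffle Squares}\label{sec:binary}

In this section we prove Theorem \ref{thm:binary}. Exactly half of the binary words of length $2n$ are even, so we must estimate the probability that a random word is even but is not a shuffle square. This probability is at most $1/2$, and it is positive for $n\ge2$ because of the word $1\,0^{2n-2}\,1$. We may therefore assume that $n$ is large.

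\subsection{An Obstruction}
Let $I(u)$ be the number of ones minus the number of zeros in a word $u$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:binary}]
Let $h=\lceil10n^{3/5}\rceil$ and $D=\lceil n^{1/5}\rceil$. Consider the words $s=1\,0^h\,u\,e$ of length $2n$ in which every prefix of $u$ has $|I|\le D$, and the last letter $e$ makes $s$ even. A simple random walk $(S_t)$ stays in $[-D,D]$ for $t$ steps with probability at least $\cos^t\phi$, where $\phi=\pi/(2D+2)$. Indeed, this follows by stopping the martingale $\cos(\phi S_t)/\cos^t\phi$ when the walk exits. So our words form a fraction at least $2^{-h-2}e^{-O(n/D^2)}=e^{-O(n^{3/5})}$ of all words. We show that none of them is a shuffle square.

Suppose that a reading of $s$ begins and ends with the empty buffer. At time $t_0=h+1$ its buffer must be $\beta_0=1\,0^h$. Given a nonempty buffer $\beta_i$ at time $t_i$, let $t_{i+1}$ be the time at which the last letter of $\beta_i$ is removed, and let $\beta_{i+1}$ be the buffer at that time. In the interval $(t_i,t_{i+1}]$, the popped letters spell $\beta_i$ and the pushed letters spell $\beta_{i+1}$. This interval is a factor of $ue$, so
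\[
|I(\beta_i)+I(\beta_{i+1})|\le2D+1\le3D.
\]
By induction, $|I(\beta_i)|\ge h-1-3Di\ge h/2$ for $0\le i\le h/(12D)$. For each such $i$ we have $t_{i+1}-t_i\ge|\beta_i|\ge h/2$. Hence $2n\ge h^2/(24D)\ge100n/48$, a contradiction.
\end{proof}

\subsection{Shrinking the Buffer}
Write a uniformly random infinite binary word as a sequence of \emph{blocks},
\[
1^{g_0}0\;1^{g_1}0\;1^{g_2}0\cdots.
\]
The $g_j$ are independent with $\Pr[g_j=i]=2^{-i-1}$. Note that $\EE g_j=1$ and $\EE\min(g_0,g_1)=1/3$. A reading is in \emph{state} $(a,x)$ if it has just finished $a$ blocks and its buffer is $1^x$. Define
\begin{gather*}
W(a)=\sum_{j<a}(g_j-1),\qquad\mu(a,\ell)=\sum_{j=0}^{\ell-1}\min(g_{a+j},g_{a+\ell+j}),\\
\Delta(a,\ell)=W(a)-2W(a+\ell)+W(a+2\ell).
\end{gather*}

\begin{lemma}\label{lem:move}
Let $G=g_a+\dots+g_{a+\ell-1}$. If $G-\mu(a,\ell)\le x\le G$, then the state $(a+2\ell,x+\Delta(a,\ell))$ can be reached from $(a,x)$.
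\end{lemma}

\begin{proof}
For $0\le j<\ell$, choose integers $0\le e_j\le\min(g_{a+j},g_{a+\ell+j})$ with sum $G-x$. In block $a+j$, pop $g_{a+j}-e_j$ ones and push everything else. These $\ell$ blocks remove exactly the $x$ original ones and leave the buffer $1^{e_0}0\cdots1^{e_{\ell-1}}0$. In block $a+\ell+j$, pop $e_j$ ones, push the other ones, and pop the zero. The final buffer consists of $g_{a+\ell}+\dots+g_{a+2\ell-1}-(G-x)=x+\Delta(a,\ell)$ ones.
\end{proof}

The next lemma is the heart of the proof. It shows that if no sequence of these moves shortens the buffer, then $W$ must be abnormally flat.

\begin{lemma}\label{lem:shrink}
For large $x$, with probability $1-e^{-\Omega(x)}$, some state $(a,x')$ with $1\le a\le200x^{5/3}$ and $x'\le0.9x$ can be reached from $(0,x)$.
\end{lemma}

\begin{proof}
Let $T=\lfloor200x^{5/3}\rfloor$ and $\eta=10^{-4}$, and let $\cL$ be the set of integers in $[1.1x,1.2x]$. By the Chernoff bound and a union bound, with probability $1-e^{-\Omega(x)}$ we have
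\begin{equation}\label{eq:regular}
|W(a+\ell)-W(a)|\le\eta x\quad\text{and}\quad\mu(a,\ell)\ge\ell/3-\eta x\qquad\text{for all }a\le T,\ \ell\le2x.
\end{equation}
Assume this event. For $\ell\in\cL$ and $a+2\ell\le T$, it implies that $|\Delta(a,\ell)|\le2\eta x$, and that Lemma \ref{lem:move} applies to every state $(a,y)$ with $0.9x\le y\le1.05x$.

A \emph{route} to $b\le T$ is a sequence $0=a_0<\dots<a_m=b$ with $a_{i+1}=a_i+2\ell_i$ and $\ell_i\in\cL$. Its \emph{cost} is $\sum_i\Delta(a_i,\ell_i)$. If $b$ has a route, let $V(b)$ be the least cost of one. Every even integer that is at least $30x$ is a sum of elements of $2\cL$, so $V$ is defined at all even points of $[30x,T]$. A piece of a route that covers a distance at most $40x$ has fewer than $20$ moves, and so has cost at most $40\eta x$.

\smallskip
\noindent\textbf{An upper bound on $V$.}
All sums over $b$ below are over even integers. For $\ell\in\cL$ and even $b\in[30x,T-2\ell]$, put
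\[
\sigma(b,\ell)=V(b)+\Delta(b,\ell)-V(b+2\ell)\ge0.
\]
Let $\ell\in\cL$ be even, and for even $a\in[30x,T-2\ell]$ let $\Phi_\ell(a)=\frac1\ell\sum_{a\le b<a+2\ell}V(b)$. This is an average of $\ell$ values of $V$, and $\Phi_\ell(30x)\le40\eta x$.

Now sum $\sigma(b,\ell)$ over $30x\le b<a$. The terms involving $V$ telescope to $\ell(\Phi_\ell(30x)-\Phi_\ell(a))$. Since $\ell$ is even, the terms $\Delta(b,\ell)$ also telescope, leaving $\ell$ terms of the form $\pm(W(b+\ell)-W(b))$. Hence
\begin{equation}\label{eq:slack}
0\le\sum_{30x\le b<a}\sigma(b,\ell)\le\ell\big(41\eta x-\Phi_\ell(a)\big).
\end{equation}
In particular, $\Phi_\ell(a)\le41\eta x$. Given an even $b\in[70x,T]$, apply this with $a=b-34x$. We find an even $b'$ with $30x\le b-b'\le34x$ and $V(b')\le41\eta x$, so $V(b)\le81\eta x$. A route to a point below $70x$ has at most $32$ moves. Thus $V\le81\eta x<0.05x$ wherever $V$ is defined.

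Suppose that $V(b)<-0.1x$ for some $b$. Take the least such $b$ and a cheapest route to it. Initial segments of a cheapest route are cheapest, so $x+V(a_i)\in[0.9x,1.05x]$ at every earlier point $a_i$ of the route. Every move is therefore allowed by Lemma \ref{lem:move}, and we reach the state $(b,x+V(b))$, as required.

\smallskip
\noindent\textbf{Failure forces flatness.}
Suppose instead that $V\ge-0.1x$ everywhere. Then the sum in \eqref{eq:slack} is at most $x^2/4$. Fix even $\ell,\ell'\in\cL$ with $\ell'-\ell\ge x/20$, and compare the two orders in which these moves can be made:
\[
H(b)=\Delta(b,\ell)+\Delta(b+2\ell,\ell')-\Delta(b,\ell')-\Delta(b+2\ell',\ell).
\]
Replacing each $\Delta$ by $\sigma$ does not change this expression, because the values of $V$ cancel. It follows that
\begin{equation}\label{eq:flat}
\sum_{30x\le b\le T-7x}|H(b)|\le x^2.
\end{equation}

\smallskip
\noindent\textbf{Flatness is unlikely.}
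It remains to bound the unconditional probability of \eqref{eq:flat}. Expanding the definition,
\[
\tfrac12H(b)=W(b+2\ell'+\ell)-W(b+2\ell+\ell')-W(b+2\ell')+W(b+2\ell)+W(b+\ell')-W(b+\ell).
\]
The first argument exceeds all of the others by at least $x/20$. Let $q$ be the least even integer with $q\ge x^{2/3}$, so that $q\le x/20$. Condition on all $g_j$ with $j<b+2\ell'+\ell-q$. This determines $H(b-q),H(b-2q),\dots$, and it makes $\frac12H(b)$ a constant plus a sum of $q$ independent copies of $g_0$. That sum equals $i$ with probability $\binom{q+i-1}{i}2^{-q-i}\le1/(2\sqrt q)$. So the conditional probability that $|H(b)|\le\sqrt q/10$ is at most $(\sqrt q/10+1)/(2\sqrt q)\le1/10$.

Put $m=100x$. The even integers in $[30x,30x+mq)$ are at most $T-7x$, and they form $q/2$ arithmetic progressions of length $m$ and difference $q$. In each progression, the probability that at least half of the terms satisfy $|H(b)|\le\sqrt q/10$ is at most $2^m10^{-m/2}\le e^{-m/3}$. Thus, with probability $1-e^{-\Omega(x)}$, the sum in \eqref{eq:flat} is at least
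\[
\frac q2\cdot\frac m2\cdot\frac{\sqrt q}{10}\ge2.5x^2.
\]
Hence \eqref{eq:flat} has probability $e^{-\Omega(x)}$.
\end{proof}

\subsection{Emptying the Buffer}
We now iterate Lemma \ref{lem:shrink}. Let $B=3000$.

\begin{lemma}\label{lem:hold}
Let $X$ be a large integer and let $1\le x\le X$. With probability $1-e^{-\Omega(X)}$, some reading from $(0,x)$ either empties the buffer within $2BX^{5/3}$ blocks, or reaches a state $(a,x')$ with $BX^{5/3}\le a\le2BX^{5/3}$ and $x'\le X/4$.
\end{lemma}

\begin{proof}
By a union bound, we may assume two things for every $a\le2BX^{5/3}$. First, the conclusion of Lemma \ref{lem:shrink}, shifted by $a$ blocks, holds from $(a,y)$ for all $X/8\le y\le X$. Second, $|W(a+\ell)-W(a)|\le X/24$ for all $\ell\le X$.

From a state $(a,y)$ with $y\ge X/8$, move as in Lemma \ref{lem:shrink}. If $1\le y<X/8$, read greedily as follows. Pop the next $y$ ones while pushing the $\ell$ zeros that precede the last of them. If $\ell=0$, the buffer is now empty. Otherwise, pop the next $\ell$ zeros while pushing all ones, which leads to a state $(a+2\ell,y')$. The first $\ell$ of these blocks contain fewer than $y$ ones, so $\ell\le y+X/24$. Therefore
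\[
y'\le2\ell+X/24-y\le y+X/8\le X/4.
\]

Continue in this way unless the buffer empties. Each step uses between $1$ and $200X^{5/3}$ blocks. Since $0.9^{14}<1/4$, the buffer has length at most $X/4$ after at most $14$ steps and after every later step. The first state with $a\ge BX^{5/3}$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:tail}
Let $\tau$ be the length of the shortest nonempty prefix of a uniformly random infinite binary word that is a shuffle square. Then $\Pr[\tau>t]=O\big(e^{-\Omega(t^{3/5})}\big)$.
\end{proposition}

\begin{proof}
We define a \emph{round} starting from $(0,x)$, where $x\ge1$. Let $\zeta$ be the least $a\ge1$ for which one of the following holds:
\begin{enumerate}
\item[(i)] the buffer can be emptied within the first $a$ blocks;
\item[(ii)] $a\ge Bx^{5/3}$, and a state $(a,x')$ with $x'\le\frac14(a/B)^{3/5}$ can be reached.
\end{enumerate}
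Set $x'=0$ in case (i), and otherwise take the least $x'$ in (ii). Then $\zeta$ is a stopping time, and $x'$ is determined by the first $\zeta$ blocks. Put $\kappa=(\zeta/B)^{3/5}$, so that $x'\le\kappa/4$.

By Lemma \ref{lem:hold}, $\Pr[\kappa>2X]\le e^{-\Omega(X)}$ for all large $X\ge x$. Thus $\max(\kappa-2x,0)$ has an exponential tail, uniformly in $x$. It follows that there is a constant $C_1$ such that for all $x\ge1$ and all sufficiently small $\theta>0$,
\[
\EE e^{\theta\kappa+8\theta x'}\le\EE e^{3\theta\kappa}\le e^{6\theta x+C_1\theta}.
\]
Let $f(x)=e^{8\theta x}$ for $x\ge1$, and let $f(0)=1/2$. We claim that for small enough $\theta$,
\begin{equation}\label{eq:drift}
\EE[e^{\theta\kappa}f(x')]\le f(x)\qquad\text{for all }x\ge1.
\end{equation}
This is immediate if $x\ge C_1$. If $x<C_1$, then $\Pr[x'=0]\ge\Pr[g_0\ge x]\ge2^{-C_1}$. The left side of \eqref{eq:drift} is then at most $e^{7C_1\theta}-2^{-C_1-1}$, which is at most $1$ for small $\theta$.

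By symmetry, assume that the random word begins with $1$. Push this letter and divide the rest of the word into blocks. Starting from $x_0=1$, play successive rounds, with outcomes $(\zeta_i,\kappa_i,x_i)$, until $x_i=0$. By \eqref{eq:drift}, the stopped process $e^{\theta(\kappa_1+\dots+\kappa_i)}f(x_i)$ is a nonnegative supermartingale. Since $\kappa_i\ge B^{-3/5}$, the rounds end almost surely, and Fatou's lemma gives $\EE e^{\theta\sum\kappa_i}\le2f(1)$.

The total number of blocks $Z=\sum\zeta_i$ satisfies $(Z/B)^{3/5}\le\sum\kappa_i$, so $\Pr[Z>t/4]=O(e^{-\Omega(t^{3/5})})$. If $\tau>t$ and $Z\le t/4$, then the first $\lfloor t/4\rfloor$ blocks contain more than $t-1$ letters. This has probability $O(e^{-\Omega(t)})$.
\end{proof}

\subsection{Joining the Two Ends}
Proposition \ref{prop:tail} supplies many prefixes, and by symmetry many suffixes, that are shuffle squares. We join a prefix to a suffix across an \emph{alternating} word, one in which consecutive letters differ.

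\begin{lemma}\label{lem:absorb}
Let $m\ge1$, let $\alpha$ and $\beta$ be binary words of length at most $m$, and let $y$ be alternating of length $10m^2$. If $\alpha y\beta$ is even, then it is a shuffle square.
\end{lemma}

\begin{proof}
We first find a prefix $y_1$ of $y$, of length at most $5m^2$, such that $\alpha y_1$ is a shuffle square. We may assume that $\alpha$ is nonempty. Push $\alpha$, and then read $y$, popping whenever possible. The first pop occurs within two letters and leaves a buffer of length at most $m$.

Suppose that a letter $e$ has just been popped and the buffer is nonempty. If the buffer begins with $1-e$, the next letter is popped and the length drops by one. If it begins with $e$, then $1-e$ is pushed and $e$ is popped. This preserves the length and shortens the initial run of $e$'s, so it happens at most $m$ times in a row. The buffer thus empties within $2+m(2m+1)\le5m^2$ letters, which gives $y_1$.

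By reversal, $y$ also has a suffix $y_3$ of length at most $5m^2$ such that $y_3\beta$ is a shuffle square. Write $y=y_1y_2y_3$. The word $y_2$ is even and alternating, so its length is divisible by four and its two halves are equal. Hence $\alpha y\beta$ is a concatenation of three shuffle squares.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:binary}]
By Proposition \ref{prop:tail}, we can fix $m$ so that, with $M=10m^2$, the random variable $Y=(\tau+M)\mathbf 1_{\tau>m}$ has mean at most $1/100$. Let $N=2n$, and let $s$ be uniform in $\{0,1\}^N$. Extend $s$ to a random infinite word, and repeatedly cut off the shortest nonempty prefix that is a shuffle square. The lengths $\tau_1,\tau_2,\dots$ of the pieces are independent copies of $\tau$. We call $0$ and their partial sums the \emph{cuts}.

Divide the first $LM$ positions into $L=\lfloor N/M\rfloor$ consecutive \emph{windows} of length $M$. A window $(t,t+M]$ is \emph{left-bad} if there is no cut in $[t-m,t]$. This event depends only on the first $t$ letters. Define \emph{right-bad} in the same way, using the reverse of $s$. If $s$ is even and has an alternating window $y$ that is neither left-bad nor right-bad, then $s=s'\alpha y\beta s''$ with $s',s''$ shuffle squares and $|\alpha|,|\beta|\le m$. In that case $s$ is a shuffle square by Lemma \ref{lem:absorb}. So it suffices to show that such a window exists with probability $1-e^{-\Omega(N^{3/5})}$.

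A left-bad window starts in a piece with $\tau_i>m$, where $i\le N$, and at most $\tau_i/M+1$ windows start in that piece. The number of left-bad windows is therefore at most $\frac1M\sum_{i\le N}Y_i$, where the $Y_i$ are independent copies of $Y$. We bound this sum by truncation. Choose $\theta>0$ with $\EE e^{2\theta Y^{3/5}}<\infty$, and put $\lambda=\theta N^{-2/5}$ and $Y'=\min(Y,N)$. Then $\lambda Y'\le\theta Y^{3/5}$, so for large $N$,
\[
\EE e^{\lambda Y'}\le1+\lambda\EE Y+\lambda^2\EE\big[Y^2e^{\theta Y^{3/5}}\big]\le e^{\lambda/40}.
\]
Markov's inequality gives
\[
\Pr\Big[\sum_{i\le N}Y_i>N/20\Big]\le N\Pr[Y>N]+e^{-\lambda N/40}=e^{-\Omega(N^{3/5})}.
\]
Outside this event there are at most $L/10$ left-bad windows.

Each window is alternating with probability $\gamma=2^{1-M}$, independently of the letters before it. The number of alternating windows among the first $\lfloor L/10\rfloor$ left-bad ones is thus stochastically dominated by a binomial variable with parameters $\lfloor L/10\rfloor$ and $\gamma$. It is at most $\gamma L/5$ with probability $1-e^{-\Omega(N)}$. The same estimates hold for right-bad windows. On the other hand, with probability $1-e^{-\Omega(N)}$ there are at least $\gamma L/2$ alternating windows in all. Since $\gamma L/2>2\gamma L/5$, the required window exists with probability $1-e^{-\Omega(N^{3/5})}$.
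\end{proof}

\end{document}
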